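\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\dep}{\operatorname{dep}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjectureA}[theoremA]{Conjecture}

\begin{document}

\title[Relations in groups of formal substitutions]{On relations in the Fesenko groups and in Nottingham groups over rings}
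\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every prime power $q>2$ the Fesenko group of substitutions $t\mapsto t+\sum_{i\geq1}a_it^{qi+1}$ is not finitely presented as a pro-$p$ group. Thus a torsion-free hereditarily just infinite pro-$p$ group of finite width may need infinitely many relations. We also prove that, for $p\geq5$, the Nottingham group over a pro-$p$ ring is not finitely presented unless the ring is a field. In particular, Ershov's theorem on the Nottingham group over $\bF_p$ fails over $\bZ/p^2$ and $\bZ_p$, and the group of formal substitutions with integer coefficients has no finite presentation. In each case we construct an explicit infinite family of independent central extensions, indexed by the powers of $p$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the finite presentation problem for groups of formal changes of one variable.
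For a commutative ring $R$, let $\cN(R)$ be the group of continuous $R$-algebra automorphisms $\sigma$ of $R[[t]]$ with $\sigma(t)\equiv t \bmod t^2$. Throughout, $k$ is a finite field of characteristic $p$. The pro-$p$ group $\cN(k)$ is the \emph{Nottingham group}. Ershov proved in~\cite{Ershov} that $\cN(\bF_p)$ is finitely presented as a pro-$p$ group for $p>2$. We consider the same question for two close relatives of this group, for which, as far as we know, it has remained open.

The first is the \emph{Fesenko group}~\cite{Fesenko} attached to a power $q=p^r$, $r\geq1$:
$$
T=T(q,k):=\bigl\{\sigma\in\cN(k)\ \bigm|\ \sigma(t)\in t\cdot k[[t^q]]\bigr\}.
$$
Let $T_w$ be the subgroup defined by $\sigma(t)\equiv t\bmod t^{qw+1}$.

\begin{theoremA}(Corollary~\ref{cor::Fesenko})\label{thmA::Fesenko}
Let $q>2$. Then $H^2(H,\bF_p)$ is infinite for every open subgroup $H\subset T(q,k)$. In particular, $T(q,k)$ is not finitely presented as a pro-$p$ group.

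Moreover, there is a constant $c=c(q)$ such that for all $w\geq1$ the image of the inflation map $H^2(T/T_w,\bF_p)\to H^2(T,\bF_p)$ has dimension at least $\frac12\bigl(q-\frac qp\bigr)\log_pw-c$.
\end{theoremA}

For odd $p$, Fesenko showed in~\cite[Section~6]{Fesenko} that $T(q,\bF_p)$ is finitely generated, torsion-free and hereditarily just infinite. The last property means that every nontrivial closed normal subgroup of an open subgroup is open. This group also has finite width, that is, its lower central quotients have bounded order (Griffin~\cite{Griffin}). By Theorem~\ref{thmA::Fesenko}, all these properties together do not imply finite presentability.

The second relative is obtained by changing the coefficients. By a \emph{pro-$p$ ring} we mean a commutative profinite local ring with residue field of characteristic $p$.

\begin{theoremA}(Theorem~\ref{thm::rings})\label{thmA::rings}
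Let $p\geq5$, and let $R$ be a pro-$p$ ring which is not a field. Then $H^2(H,\bF_p)$ is infinite for every open subgroup $H\subset\cN(R)$. In particular, $\cN(R)$ is not finitely presented as a pro-$p$ group.
\end{theoremA}

The groups $\cN(R)$ go back to Jennings~\cite{Jennings}; see the survey~\cite{Babenko}. Babenko and Bogatyi proved in~\cite{BB} that $\cN(\bZ)$ has four topological generators. The corresponding Lie algebra over $\mathbb Q$ has two generators and two relations, by Goncharova's computation of its cohomology~\cite{Goncharova}. The integral group behaves differently.

\begin{theoremA}(Corollary~\ref{cor::Z})\label{thmA::Z}
The group $\cN(\bZ)$ has no finite presentation, either as a topological group or as a pronilpotent group.
\end{theoremA}

All three theorems come from the module of differential forms $k[[t]]\,dt$. For every power $Q$ of $p$, the coefficient of $t^{Q-1}dt$ is a functional on this module which is invariant under $\cN(k)$. Hence the module has an infinite-dimensional trivial quotient, and a single $2$-cocycle with values in forms gives an infinite sequence of cocycles with trivial coefficients. For each of our groups we find a suitable cocycle with values in forms, and then prove that the resulting classes are independent by comparing two ways of producing the same commutator.

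Let us indicate the earlier work closest to this argument. Benli~\cite{Benli} used an infinite second cohomology group to show that the profinite completion of the Grigorchuk group is not finitely presented. That group has finite width, but it is a branch group and is not hereditarily just infinite. Our cocycle for $\cN(R)$ is an analogue of Bott's cocycle on the diffeomorphism group of the circle~\cite{Bott}. Since the logarithm is not available, we replace it by a symbol on units. The formulas for this symbol are modelled on the description of $K_2$ of the dual numbers~\cite{vdK} and on the explicit reciprocity laws of Br\"uckner, Vostokov and Kato, see~\cite{Vostokov,Kato}. We verify directly all the properties that we use.

Our arguments leave undecided the case $q=2$ of Theorem~\ref{thmA::Fesenko} and the cases $p=2,3$ of Theorem~\ref{thmA::rings}. We also prove no upper bound for the number of relations, and we propose the following one.

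\begin{conjectureA}
The dimension of the image of $H^2(T/T_w,\bF_p)$ in $H^2(T,\bF_p)$ is $O(\log w)$.
\end{conjectureA}

\subsection{Structure of the paper}
Section~\ref{sec::general} fixes the notation and explains how pairings with values in differential forms produce cocycles. Theorem~\ref{thmA::Fesenko} is proved in Section~\ref{sec::Fesenko} and Theorem~\ref{thmA::rings} in Section~\ref{sec::rings}; these two sections are independent of each other. Section~\ref{sec::applications} contains three applications: to the full family of subgroups considered by Fesenko, to the group $\cN(\bZ)$, and to Galois groups with restricted ramification.

\section{Substitutions and differential forms}
\label{sec::general}

\subsection{Notation}
Automorphisms act on the left, and $[x,y]:=xyx^{-1}y^{-1}$. The map $\sigma\mapsto\sigma^{-1}(t)$ identifies $\cN(R)$ with the group of series $t+a_1t^2+\ldots$ under substitution. For $n\geq1$ the condition $\sigma(t)\equiv t\bmod t^{n+1}$ defines a normal subgroup $\cN_n(R)$. If $R$ is a pro-$p$ ring, then $\cN(R)$ is a pro-$p$ group, and by compactness each of its open subgroups contains some $\cN_n(R)$.

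We put $\cO:=k[[t]]$ and $\Omega:=\cO\,dt$, and write $f':=df/dt$ and $\dlog f:=df/f$. Dots in a power series stand for terms of higher degree in $t$.

All cochains are continuous, and groups act trivially on $\bF_p$ and on $k$. Thus $H^2(G,k)=H^2(G,\bF_p)\otimes k$. A $2$-cocycle $\rho:G\times G\to k$ is a coboundary if there is a continuous function $\varphi:G\to k$ with
\begin{equation}
\label{eq::coboundary}
\varphi(xy)=\varphi(x)+\varphi(y)-\rho(x,y).
\end{equation}
If a pro-$p$ group $G$ is finitely presented, then $H^2(G,\bF_p)$ is finite~\cite[Chapter~I, \S4.3]{Serre}.

The following form of successive approximation will be used three times.

\begin{lemma}
\label{lem::approx}
Let $H_W\supset H_{W+1}\supset\ldots$ be closed normal subgroups of a profinite group $H_W$, with trivial intersection, and let $\varphi:H_W\to k$ be a continuous homomorphism. Suppose that for every $w\geq W$ each coset of $H_{w+1}$ in $H_w$ meets $\ker\varphi$. Then $\varphi=0$.
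\end{lemma}
\begin{proof}
The assumption gives $\varphi(H_w)=\varphi(H_{w+1})$ for all $w\geq W$. The open subgroup $\ker\varphi$ contains $H_w$ for large $w$.
\end{proof}

\subsection{Invariant functionals and cocycles}
For a power $Q$ of $p$ and $\omega\in\Omega$, put
$$r_Q(\omega):=\Res\bigl(t^{-Q}\omega\bigr)\in k.$$
This is the coefficient of $t^{Q-1}dt$ in $\omega$.

\begin{lemma}
\label{lem::residue}
We have $r_Q(\sigma\omega)=r_Q(\omega)$ for all $\sigma\in\cN(k)$ and $\omega\in\Omega$.
\end{lemma}
\begin{proof}
Write $\sigma(t^{-1})=t^{-1}+f$ with $f\in\cO$. Then $\sigma(t^{-Q})=t^{-Q}+f^Q$. The residue does not depend on the choice of a uniformizer, and the form $f^Q\sigma\omega$ has no pole. Therefore
$$\Res(t^{-Q}\omega)=\Res\bigl(\sigma(t^{-Q})\,\sigma\omega\bigr)=\Res(t^{-Q}\sigma\omega).\qedhere$$
\end{proof}

\begin{lemma}
\label{lem::cup}
Let a profinite group $G$ act continuously on a profinite abelian group $U$, written multiplicatively, and let it act on $\Omega$ through a continuous homomorphism $G\to\cN(k)$. Let $B:U\times U\to\Omega$ be a continuous $G$-equivariant map which is a homomorphism in each argument. Let $x\mapsto u_x$ be a continuous map $G\to U$ with $u_{xy}=u_x\cdot x(u_y)$. Then for every power $Q$ of $p$ the function
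$$\rho(x,y):=r_Q\,B\bigl(u_x,x(u_y)\bigr)$$
is a $2$-cocycle on $G$ with values in $k$, and $\rho(x,1)=\rho(1,x)=0$.
\end{lemma}
\begin{proof}
The pairing $b:=r_Q\circ B$ is $G$-invariant by Lemma~\ref{lem::residue}. It follows that both $\rho(x,y)+\rho(xy,z)$ and $\rho(y,z)+\rho(x,yz)$ are equal to
$$b\bigl(u_x,x(u_y)\bigr)+b\bigl(u_x,xy(u_z)\bigr)+b\bigl(x(u_y),xy(u_z)\bigr).$$
The last assertion holds because $u_1=1$.
\end{proof}

\section{The Fesenko groups}
\label{sec::Fesenko}

\subsection{Statement and outline of the proof}
In this section $q>2$ and $T=T(q,k)$. Put $U:=1+t\cO$. Since $k$ is perfect, the formula
$$\sigma(t)=t\,v_\sigma^{\,q}$$
defines a homeomorphism $\sigma\mapsto v_\sigma$ from $T$ onto $U$. Applying $\sigma$ to $\tau(t)=t\,v_\tau^{\,q}$, we get
\begin{equation}
\label{eq::v}
v_{\sigma\tau}=v_\sigma\cdot\sigma(v_\tau).
\end{equation}
If $v_\sigma=1+\alpha t^a+\ldots$ with $\alpha\neq0$, we call $a$ the \emph{depth} $\dep(\sigma)$ and $\alpha$ the \emph{leading coefficient} of $\sigma$. We put $\dep(1):=\infty$. The elements of depth at least $n$ form the open normal subgroup $T_n=T\cap\cN_{qn}(k)$, and the coefficient of $t^n$ in $v_\sigma$ identifies $T_n/T_{n+1}$ with $k$.

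For $s\in\bZ/q$ let $P_s:\cO\to\cO$ be the projection which keeps the monomials $t^i$ with $i\equiv s\bmod q$. Since $\sigma(t^i)\in t^i\,k[[t^q]]$ for $\sigma\in T$, these projections commute with $T$. So does the operator $t\frac{d}{dt}=\sum_s sP_s$. Hence
$$\psi:U\to t\cO,\qquad \psi(v):=t\,v'/v,$$
is a $T$-equivariant homomorphism. The form $dt/t$ is $T$-invariant, because $\dlog(v^q)=0$. Thus Lemma~\ref{lem::cup} applies to the map $\sigma\mapsto v_\sigma$ and to the pairing
$$(v_1,v_2)\longmapsto P_s\psi(v_1)\cdot P_{-s}\psi(v_2)\cdot\frac{dt}{t}\ \in\Omega .$$
It gives the $2$-cocycles
\begin{equation}
\label{eq::rho::T}
\rho_{s,Q}(\sigma,\tau):=\text{the coefficient of $t^Q$ in }\ P_s\psi(v_\sigma)\cdot\sigma\bigl(P_{-s}\psi(v_\tau)\bigr).
\end{equation}

Since $q>2$, no unit of $\bZ/q$ is equal to its negative. Fix a set $\Sigma\subset(\bZ/q)^\times$ containing exactly one element of each pair $\{s,-s\}$. It has $\frac12(q-\frac qp)$ elements.

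\begin{theorem}
\label{thm::Fesenko}
For every $n\geq1$, the classes of the cocycles $\rho_{s,Q}$, where $s\in\Sigma$ and $Q\geq4(n+q^2)$ is a power of $p$, are linearly independent in $H^2(T_n,k)$.
\end{theorem}

The proof uses the fact that commutators in $T$ are very deep. Two suitable elements of depths close to $Q/2$ have a commutator of depth close to $(q+1)Q/2$, and $\rho_{s,Q}$ detects this pair. On the other hand, every element of that depth is a convergent product of commutators and $p$-th powers which $\rho_{s,Q}$ does not detect. We compute the required leading terms in Subsection~\ref{sec::leading} and compare the two expressions in Subsection~\ref{sec::Fesenko::proof}.

\subsection{Leading terms}
\label{sec::leading}
For $k=\bF_p$ the next lemma is contained in~\cite[Section~6]{Fesenko}.

\begin{lemma}
\label{lem::leading}
Let $\sigma,\tau\in T$ have finite depths $a,b$ and leading coefficients $\alpha,\beta$.
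\begin{enumerate}[label=(\alph*), itemsep=0pt, topsep=0pt]
\item The element $\sigma^p$ has depth $pa$ and leading coefficient $\alpha^p$.
\item If $a<b$ and $p\nmid b$, then $[\sigma,\tau]$ has depth $b+qa$ and leading coefficient $b\,\alpha^q\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\sigma(t^i)=t^i(1+i\alpha^qt^{qa}+\ldots)$. Therefore, for $i\geq1$,
\begin{equation}
\label{eq::shift}
\frac{\sigma(v)}{v}=1+i\alpha^q\mu\,t^{i+qa}+\ldots\qquad\text{if}\quad v=1+\mu t^i+\ldots
\end{equation}

(a) By~\eqref{eq::v}, $v_{\sigma^p}=\prod_{j=0}^{p-1}\sigma^j(v_\sigma)$. By~\eqref{eq::shift}, this product is congruent to $v_\sigma^{\,p}=1+\alpha^pt^{pa}+\ldots$ modulo $t^{(q+1)a}$, and $(q+1)a>pa$.

(b) Since $a<b$, we have $a+qb>b+qa$. Hence~\eqref{eq::v} and~\eqref{eq::shift} give
$$
\frac{v_{\sigma\tau}}{v_{\tau\sigma}}=\frac{\sigma(v_\tau)}{v_\tau}\cdot\Bigl(\frac{\tau(v_\sigma)}{v_\sigma}\Bigr)^{-1}=1+b\,\alpha^q\beta\,t^{b+qa}+\ldots
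$$
In particular, $\gamma:=[\sigma,\tau]\neq1$. Since $\sigma\tau=\gamma\cdot\tau\sigma$, the left-hand side is also equal to $v_\gamma\cdot\gamma(v_{\tau\sigma})/v_{\tau\sigma}$. By~\eqref{eq::shift}, $\gamma(v_{\tau\sigma})/v_{\tau\sigma}\equiv1\bmod t^{1+q\dep(\gamma)}$. So this factor does not affect the leading term of $v_\gamma-1$.
\end{proof}

\begin{lemma}
\label{lem::values}
Let $\sigma,\tau\in T$ have depths $a,b$, and let $Q\geq q$ be a power of $p$.
\begin{enumerate}[label=(\alph*), itemsep=0pt, topsep=0pt]
\item If $a+b>Q$, then $\rho_{s,Q}(\sigma,\tau)=0$.
\item If $a+b=Q$ and $\alpha,\beta$ are the leading coefficients, then $\rho_{s,Q}(\sigma,\tau)$ is equal to $ab\,\alpha\beta$ for $a\equiv s\bmod q$, and to $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\sigma,\tau\neq1$. Then $\psi(v_\sigma)=a\alpha t^a+\ldots$ and $\psi(v_\tau)=b\beta t^b+\ldots$, and $\sigma$ acts trivially on $t^b\cO/t^{b+1}\cO$. Hence the series in~\eqref{eq::rho::T} is divisible by $t^{a+b}$. Its coefficient of $t^{a+b}$ is $ab\,\alpha\beta$ if $a\equiv s$ and $b\equiv-s$ modulo $q$, and it is $0$ otherwise. For $a+b=Q$ these two congruences are equivalent.
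\end{proof}

\subsection{Proof of Theorem~\ref{thm::Fesenko}}
\label{sec::Fesenko::proof}
Suppose that a nontrivial finite linear combination $\rho=\sum\lambda_{s',Q'}\,\rho_{s',Q'}$ of the cocycles in question satisfies~\eqref{eq::coboundary} on $T_n$. Choose a pair $(s,Q)$ with $\lambda_{s,Q}\neq0$ and $Q$ maximal. By Lemma~\ref{lem::values}(a), for $x,y\in T_n$ we have
\begin{equation}
\label{eq::additive}
\varphi(xy)=\varphi(x)+\varphi(y)\qquad\text{whenever}\quad\dep(x)+\dep(y)>Q.
\end{equation}

First, we find elements on which $\varphi$ vanishes. Put $M:=\lfloor Q/2\rfloor+1$, so that $n\leq M\leq Q$. By~\eqref{eq::additive}, $\varphi$ is a homomorphism on $T_M$. For $x\in T_n$ and $y\in T_Q$, formula~\eqref{eq::additive} applies to both sides of $xy=(xyx^{-1})x$ and gives $\varphi(xyx^{-1})=\varphi(y)$. Thus
\begin{equation}
\label{eq::vanishing}
\varphi(z^p)=0\quad(z\in T_M),\qquad\varphi([x,y])=0\quad(x\in T_n,\ y\in T_Q).
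\end{equation}

Second, we show that these elements generate a congruence subgroup. Choose an integer $a\equiv s\bmod q$ with $Q/2-q\leq a<Q/2$, and put
$$b:=Q-a,\qquad W:=b+qa=Q+(q-1)a.$$
Then $a<b$, and both numbers are prime to $p$. The inequality $Q\geq4(n+q^2)$ implies $a\geq2n$, and therefore
\begin{equation}
\label{eq::W}
W\geq Q+qn,\qquad W\geq\frac{(q+1)Q}{2}-q^2\geq\frac{qQ}{2}+q\geq pM .
\end{equation}
Let $w\geq W$. If $p\mid w$, then $w/p\geq M$, and by Lemma~\ref{lem::leading}(a) every coset in $T_w/T_{w+1}$ contains an element $z^p$ with $z\in T_M$. If $p\nmid w$, then $w-qn$ is prime to $p$ and $w-qn\geq Q>n$. By Lemma~\ref{lem::leading}(b), every nontrivial coset in $T_w/T_{w+1}$ then contains a commutator $[x,y]$ with $\dep(x)=n$ and $\dep(y)=w-qn$. From~\eqref{eq::vanishing} and Lemma~\ref{lem::approx} we conclude that $\varphi$ vanishes on $T_W$.

Finally, take $\sigma,\tau\in T_n$ with $v_\sigma=1+t^a$ and $v_\tau=1+t^b$. By Lemma~\ref{lem::leading}(b), $[\sigma,\tau]\in T_W$. Since $W>Q$, formula~\eqref{eq::additive} gives
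$$\varphi(\sigma\tau)=\varphi([\sigma,\tau])+\varphi(\tau\sigma)=\varphi(\tau\sigma).$$
By~\eqref{eq::coboundary}, this means that $\rho(\sigma,\tau)=\rho(\tau,\sigma)$. But Lemma~\ref{lem::values} shows that $\rho(\sigma,\tau)=\lambda_{s,Q}\,ab\neq0$. It also shows that $\rho(\tau,\sigma)=0$, because $b\equiv-s\bmod q$ and $-s\notin\Sigma$. This contradiction proves the theorem.\hfill$\Box$

\begin{corollary}
\label{cor::Fesenko}
Theorem~\ref{thmA::Fesenko} holds.
\end{corollary}
\begin{proof}
An open subgroup $H$ contains some $T_n$. Infinitely many of the classes $\rho_{s,Q}$ are independent on $T_n$, and hence on $H$.

By~\eqref{eq::v}, the coset $\sigma T_Q$ determines $v_\sigma$ modulo $t^Q$. It therefore determines $\psi(v_\sigma)$ modulo $t^Q$ and the action of $\sigma$ on $\cO/t^Q\cO$. Both factors in~\eqref{eq::rho::T} are divisible by $t$, so $\rho_{s,Q}$ is inflated from $T/T_w$ whenever $Q\leq w$. Theorem~\ref{thm::Fesenko} with $n=1$ now gives $|\Sigma|$ independent classes for each power $Q$ of $p$ between $4(1+q^2)$ and $w$.
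\end{proof}

\section{Nottingham groups over rings}
\label{sec::rings}

We first treat a finite local ring $\Lambda$ of length two with residue field $k$, and pass to general rings in Subsection~\ref{sec::general::rings}. By Cohen's structure theorem, $\Lambda$ is either $k[\varepsilon]/(\varepsilon^2)$ or the ring $W_2(k)$ of Witt vectors of length two. Put $\pi:=\varepsilon$ or $\pi:=p$, respectively.

Let $A:=\Lambda[[t]]$ and $U_A:=1+tA$. A bar denotes reduction modulo $\pi$. Multiplication by $\pi$ identifies $\cO$ with $\pi A$, so that the expression $\pi h$ makes sense for $h\in\cO$. The group $\cN(\Lambda)$ acts on $\Omega$ through its quotient $\cN(k)$.

\subsection{A symbol with values in differential forms}
We will need the Cartier operator~\cite{Cartier}
$$C:\Omega\to\Omega,\qquad C\Bigl(\sum_{i\geq1}c_it^i\,\frac{dt}t\Bigr)=\sum_{i\geq1}c_{pi}^{1/p}\,t^i\,\frac{dt}t .$$
It is additive and continuous, it commutes with $\cN(k)$, and for $h\in\cO$ and $u\in\cO^\times$ it satisfies
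\begin{equation}
\label{eq::Cartier}
C(h^p\omega)=h\,C(\omega),\qquad C(dh)=0,\qquad C(\dlog u)=\dlog u.
\end{equation}

\begin{proposition}
\label{prp::symbol}
Let $p$ be odd. There is a continuous $\cN(\Lambda)$-equivariant map $\{\,\cdot\,,\cdot\,\}:U_A\times U_A\to\Omega$ which is a homomorphism in each argument and satisfies
\begin{equation}
\label{eq::symbol}
\{1+\pi h,\,g\}=h\,\dlog\bar g=-\{g,\,1+\pi h\}\qquad(h\in t\cO,\ g\in U_A).
\end{equation}
\end{proposition}
\begin{proof}
\emph{The case $\Lambda=k[\varepsilon]/(\varepsilon^2)$.} Write each $f\in U_A$ as $f=\bar f\cdot(1+\varepsilon f_1)$ with $\bar f\in1+t\cO$ and $f_1\in t\cO$. Put
$$\{f,g\}:=f_1\dlog\bar g-g_1\dlog\bar f.$$
This map is continuous, is a homomorphism in each argument, satisfies~\eqref{eq::symbol}, and is equivariant under the subgroup $\cN(k)$. The group $\cN(\Lambda)$ is generated by $\cN(k)$ and the substitutions $t\mapsto t+\varepsilon h$ with $h\in t^2\cO$. Such a substitution fixes $\bar f$ and replaces $f_1$ by $f_1+h\bar f'/\bar f$, so it does not change $\{f,g\}$.

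\emph{The case $\Lambda=W_2(k)$.} By a \emph{Frobenius lift} we mean a continuous ring endomorphism $\Phi$ of $A$ which acts on $\Lambda$ as the Frobenius automorphism and satisfies $\Phi(f)\equiv f^p\bmod p$. It is determined by $\Phi(t)=t^p+pe$, where $e\in\cO$ is arbitrary. Given $\Phi$, define a continuous homomorphism $\ell:U_A\to\cO$ by
\begin{equation}
\label{eq::ell}
f^p=\Phi(f)\bigl(1+p\,\ell(f)\bigr),
\end{equation}
and put
\begin{equation}
\label{eq::bracket}
\langle f,g\rangle_\Phi:=\ell(g)\bigl(\dlog\bar f-d\ell(f)\bigr)-\ell(f)\dlog\bar g,\qquad\{f,g\}:=C\langle f,g\rangle_\Phi .
\end{equation}
Both expressions are continuous and are homomorphisms in each argument.

First, we check that $\{f,g\}$ does not depend on $\Phi$. Put $m_f:=(\bar f'/\bar f)^p$ and $\xi:=t^{p-1}dt+de$. Note that $dm_f=0$. The logarithmic derivative of~\eqref{eq::ell} reads
$$p\,\frac{f'}f=\Phi\Bigl(\frac{f'}f\Bigr)\cdot p\,(t^{p-1}+e')+p\,\ell(f)',$$
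which is equivalent to
\begin{equation}
\label{eq::dlog}
\dlog\bar f=m_f\,\xi+d\ell(f).
\end{equation}
Hence $\langle f,g\rangle_\Phi=\ell(g)\,m_f\,\xi-\ell(f)\dlog\bar g$. Let $\Phi_1$ be another Frobenius lift, with $\Phi_1(t)=\Phi(t)+ph$. By Taylor's formula, $\Phi_1(f)=\Phi(f)(1+p\,h\,m_f)$. Thus passing from $\Phi$ to $\Phi_1$ replaces $\ell(f)$ by $\ell(f)-hm_f$, and $\xi$ by $\xi+dh$. Using~\eqref{eq::dlog} for $g$, we get
\begin{align*}
\langle f,g\rangle_{\Phi_1}-\langle f,g\rangle_\Phi
&=\bigl(\ell(g)-hm_g\bigr)m_f(\xi+dh)-\ell(g)m_f\,\xi+hm_f\bigl(m_g\,\xi+d\ell(g)\bigr)\\
&=m_f\,d\bigl(h\,\ell(g)\bigr)-m_fm_g\,h\,dh\\
&=d\Bigl(m_f\,h\,\ell(g)-\tfrac12\,m_fm_g\,h^2\Bigr).
\end{align*}
This form is exact, so it is annihilated by $C$.

Second, we check equivariance. For $\sigma\in\cN(\Lambda)$ the map $\Phi_1:=\sigma\Phi\sigma^{-1}$ is a Frobenius lift. Applying $\sigma$ to~\eqref{eq::ell}, we see that the corresponding homomorphism $\ell_1$ satisfies $\ell_1(\sigma f)=\bar\sigma(\ell(f))$. By~\eqref{eq::bracket}, $\langle\sigma f,\sigma g\rangle_{\Phi_1}=\bar\sigma\langle f,g\rangle_\Phi$. Applying $C$ and using the independence of the lift, we obtain $\{\sigma f,\sigma g\}=\bar\sigma\{f,g\}$.

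Finally, let $f=1+ph$. Then $\bar f=1$, $f^p=1$ and $\Phi(f)=1+ph^p$, so that $\ell(f)=-h^p$. Hence
$$\langle f,g\rangle_\Phi=h^p\dlog\bar g,\qquad\langle g,f\rangle_\Phi=-h^p\dlog\bar g+d\bigl(h^p\ell(g)\bigr),$$
and~\eqref{eq::symbol} follows from~\eqref{eq::Cartier}.
\end{proof}

\subsection{Rings of length two}
For $\sigma\in\cN(\Lambda)$ put $J_\sigma:=\sigma(t)'\in U_A$. The chain rule gives $J_{\sigma\tau}=J_\sigma\cdot\sigma(J_\tau)$. By Lemma~\ref{lem::cup} and Proposition~\ref{prp::symbol}, for odd $p$ we obtain $2$-cocycles
\begin{equation}
\label{eq::rho::N}
\rho_Q(\sigma,\tau):=r_Q\bigl\{J_\sigma,\ \sigma(J_\tau)\bigr\}
\end{equation}
on $\cN(\Lambda)$ with values in $k$.

\begin{proposition}
\label{prp::length::two}
Let $p\geq5$ and $n\geq1$. The classes of the cocycles $\rho_Q$, where $Q\geq2n+p$ is a power of $p$, are linearly independent in $H^2(\cN_n(\Lambda),k)$.
\end{proposition}
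\begin{proof}
For $h\in t^{n+1}\cO$ define $\kappa_h\in\cN_n(\Lambda)$ by $\kappa_h(t)=t+\pi h$. Then $\kappa_h(f)=f+\pi h\bar f'$ for all $f\in A$. It follows that
$$\kappa_{h_1}\kappa_{h_2}=\kappa_{h_1+h_2},\qquad\sigma\kappa_h\sigma^{-1}=\kappa_{\sigma*h},\qquad\text{where}\quad\sigma*h:=\bar\sigma(h)/\bar J_\sigma .$$
Since $J_{\kappa_h}=1+\pi h'$, formula~\eqref{eq::symbol} gives
\begin{equation}
\label{eq::rho::kappa}
\rho_Q(\kappa_h,\sigma)=r_Q\bigl(h'\dlog\bar J_\sigma\bigr),\qquad\rho_Q(\sigma,\kappa_h)=-r_Q\bigl(\bar\sigma(h')\dlog\bar J_\sigma\bigr).
\end{equation}
In particular, $\rho_Q(\kappa_{h_1},\kappa_{h_2})=0$.

Suppose that a combination $\rho=\rho_Q+\sum_{Q'<Q}\lambda_{Q'}\rho_{Q'}$ with $Q\geq2n+p$ satisfies~\eqref{eq::coboundary} on $\cN_n(\Lambda)$. Put $r:=r_Q+\sum_{Q'<Q}\lambda_{Q'}r_{Q'}$. The function $\chi(h):=\varphi(\kappa_h)$ is continuous and additive on $t^{n+1}\cO$. Applying $\varphi$ to $\sigma\kappa_h=\kappa_{\sigma*h}\,\sigma$ and using~\eqref{eq::rho::kappa}, we get
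$$
\chi(\sigma*h-h)=\rho(\kappa_{\sigma*h},\sigma)-\rho(\sigma,\kappa_h)=r\Bigl(\bigl((\sigma*h)'+\bar\sigma(h')\bigr)\dlog\bar J_\sigma\Bigr)
$$
for all $\sigma\in\cN_n(\Lambda)$. Take $\sigma(t)=t+t^{a+1}$ and $h=\beta t^{b+1}$, where $a,b\geq n$ and $\beta\in k$. Then $\bar J_\sigma=1+(a+1)t^a$, and the last identity becomes
\begin{equation}
\label{eq::chi}
\chi\bigl((b-a)\beta\,t^{a+b+1}+\ldots\bigr)=r\Bigl(\bigl(2a(a+1)(b+1)\beta\,t^{a+b-1}+\ldots\bigr)dt\Bigr).
\end{equation}

First, we use~\eqref{eq::chi} with $a+b>Q$, when its right-hand side is zero. For every $w>Q$ one can choose $a\in\{n,n+1\}$ so that $b:=w-a$ satisfies $p\nmid b-a$, and then $b\geq n$. Thus every coset in $t^{w+1}\cO/t^{w+2}\cO$ meets $\ker\chi$. By Lemma~\ref{lem::approx}, $\chi$ vanishes on $t^{Q+2}\cO$.

Second, we use~\eqref{eq::chi} with $a+b=Q$, where $n\leq a<n+p$ and $p\nmid a$. Then $b\geq n$ and $b\equiv-a\bmod p$, and the terms denoted by dots contribute to neither side. Hence
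$$\chi\bigl(-2a\beta\,t^{Q+1}\bigr)=2a(1-a^2)\beta .$$
For $\beta=-1/(2a)$ this gives $\chi(t^{Q+1})=a^2-1$. The left-hand side does not depend on $a$. Taking $a\equiv1$ and $a\equiv2\bmod p$, we get $0=3$ in $k$, which is impossible for $p\geq5$.
\end{proof}

\subsection{Arbitrary pro-$p$ rings}
\label{sec::general::rings}
Let $R$ be a pro-$p$ ring with residue field $k$, and assume that $R$ is not a field. Then $R$ has a finite continuous quotient with nonzero maximal ideal $\mathfrak m$. Dividing it by the preimage of a hyperplane in $\mathfrak m/\mathfrak m^2$, we obtain an open ideal $\fa\subset R$ such that $\Lambda:=R/\fa$ has length two. We pull the cocycles~\eqref{eq::rho::N} back along $\cN(R)\to\cN(\Lambda)$.

\begin{theorem}
\label{thm::rings}
Let $p\geq5$ and $n\geq1$. The classes of the cocycles $\rho_Q$, where $Q\geq4n+2+p$ is a power of $p$, are linearly independent in $H^2(\cN_n(R),k)$. Consequently, Theorem~\ref{thmA::rings} holds.
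\end{theorem}
\begin{proof}
Let $K_w$ be the kernel of the surjection $\cN_w(R)\to\cN_w(\Lambda)$. The coefficient of $t^{w+1}$ identifies $K_w/K_{w+1}$ with $\fa$. Suppose that a linear combination $\rho$ of the cocycles in question satisfies~\eqref{eq::coboundary} on $\cN_n(R)$. Since $\rho(x,y)=0$ if $x$ or $y$ belongs to $K_n$, we have
\begin{equation}
\label{eq::kernel}
\varphi(xy)=\varphi(yx)=\varphi(x)+\varphi(y)\qquad\bigl(x\in\cN_n(R),\ y\in K_n\bigr).
\end{equation}
Hence $\varphi$ is a homomorphism on $K_n$. The equality $xy=(xyx^{-1})x$ shows that it vanishes on all commutators $[x,y]$ with $x\in\cN_n(R)$ and $y\in K_n$.

Let $x(t)=t+t^{a+1}$ and $y(t)=t+\beta t^{b+1}$, where $a,b\geq n$ and $\beta\in\fa$. Comparing $xy(t)$ with $yx(t)$, we find
$$[x,y](t)=t+(b-a)\beta\,t^{a+b+1}+\ldots$$
For $w\geq2n+1$ choose $a\in\{n,n+1\}$ and $b:=w-a$ so that $b-a$ is prime to $p$, and hence invertible in $R$. As $\beta$ varies, these commutators meet all cosets in $K_w/K_{w+1}$. By Lemma~\ref{lem::approx}, $\varphi$ vanishes on $K_{2n+1}$.

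By~\eqref{eq::kernel}, the restriction of $\varphi$ to $\cN_{2n+1}(R)$ now descends to a continuous function on $\cN_{2n+1}(\Lambda)$. So $\rho$ is a coboundary on the latter group, and all its coefficients are zero by Proposition~\ref{prp::length::two}. Theorem~\ref{thmA::rings} follows, since every open subgroup contains some $\cN_n(R)$.
\end{proof}

\section{Applications}
\label{sec::applications}

\subsection{Two criteria for finite presentability}
Fesenko considered in~\cite{Fesenko} the whole family of subgroups
$$S_m:=\bigl\{\sigma\in\cN(\bF_p)\ \bigm|\ \sigma(t)\in t\cdot\bF_p[[t^m]]\bigr\}.$$
Together with Ershov's theorem, our results decide the question for this family and for all coefficient rings with prime residue field.

\begin{corollary}
\begin{enumerate}[label=(\alph*), itemsep=0pt, topsep=0pt]
\item Let $p$ be odd and $m\geq1$. The pro-$p$ group $S_m$ is finitely presented if and only if $p\nmid m$.
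\item Let $p\geq5$, and let $R$ be a pro-$p$ ring with residue field $\bF_p$. The pro-$p$ group $\cN(R)$ is finitely presented if and only if $R=\bF_p$.
\end{enumerate}
\end{corollary}
\begin{proof}
(a) Write $m=m_0q$, where $p\nmid m_0$ and $q\geq1$ is a power of $p$. Raising to the power $m_0$ is a bijection of $1+t^m\bF_p[[t^m]]$. Hence, as observed in~\cite[Section~6]{Fesenko}, restriction to the subring $\bF_p[[t^{m_0}]]$ gives an isomorphism $S_m\simeq S_q$. For $q=1$ this group is finitely presented by~\cite{Ershov}. For $q>1$ it is not, by Theorem~\ref{thmA::Fesenko}.

(b) This is the combination of~\cite{Ershov} and Theorem~\ref{thmA::rings}.
\end{proof}

\subsection{Substitutions with integer coefficients}
We give $\cN(\bZ)$ the topology of the inverse limit of the discrete nilpotent groups $G_n:=\cN(\bZ)/\cN_n(\bZ)$. A finite presentation of $\cN(\bZ)$, as a topological or as a pronilpotent group, would describe its continuous homomorphisms to finite $p$-groups as the solutions of a finite system of group equations. Therefore Theorem~\ref{thmA::Z} is a consequence of the following statement.

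\begin{corollary}
\label{cor::Z}
Let $p\geq5$. There is no finitely presented abstract group $\Gamma$ with a homomorphism $\Gamma\to\cN(\bZ)$ which induces a bijection $\operatorname{Hom}_{\mathrm{cont}}(\cN(\bZ),P)\to\operatorname{Hom}(\Gamma,P)$ for every finite $p$-group $P$.
\end{corollary}
\begin{proof}
Let a hat denote pro-$p$ completion. We claim that the natural map $\widehat G_n\to\cN(\bZ_p)/\cN_n(\bZ_p)$ is an isomorphism. This is trivial for $n=1$. The group $G_{n+1}$ is a central extension of $G_n$ by $\bZ$, so we have an exact sequence $\bZ_p\to\widehat G_{n+1}\to\widehat G_n\to1$. It maps to the exact sequence
$$1\to\bZ_p\to\cN(\bZ_p)/\cN_{n+1}(\bZ_p)\to\cN(\bZ_p)/\cN_n(\bZ_p)\to1,$$
by the identity on $\bZ_p$. The claim follows by induction.

Every continuous homomorphism $\cN(\bZ)\to P$ factors through some $G_n$, and hence extends uniquely to $\cN(\bZ_p)$. If $\Gamma$ existed, we would have $\widehat\Gamma\simeq\cN(\bZ_p)$. Then $\cN(\bZ_p)$ would be a finitely presented pro-$p$ group, contrary to Theorem~\ref{thmA::rings}.
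\end{proof}

\subsection{Galois groups with restricted ramification}
Groups of Fesenko type appear in Boston's discussion~\cite{Boston} of the just infinite pro-$p$ groups relevant to the Fontaine--Mazur conjecture. Theorem~\ref{thmA::Fesenko} shows that such a group can never be the full pro-$p$ Galois group with restricted ramification.

\begin{corollary}
Let $p$ be odd, and let $S$ be a finite set of places of a number field $F$. Let $L/F$ be a Galois extension, unramified outside $S$, whose Galois group is isomorphic to an open subgroup of some $T(q,k)$. Then $L$ is contained in a Galois extension $L'/F$, unramified outside $S$, such that $\Gal(L'/L)$ is an infinite central subgroup of $\Gal(L'/F)$ of exponent $p$.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the Galois group of the maximal pro-$p$ extension of $F$ unramified outside $S$. It is finitely presented~\cite[Chapter~11]{Koch}. Let $K$ be the kernel of $\Gamma\to\Gal(L/F)$. In the exact sequence
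$$H^1(K,\bF_p)^\Gamma\longrightarrow H^2(\Gal(L/F),\bF_p)\longrightarrow H^2(\Gamma,\bF_p)$$
the last term is finite, and the middle term is infinite by Theorem~\ref{thmA::Fesenko}. Hence the first term is infinite. It is dual to $K/\overline{K^p[K,\Gamma]}$, so we can take for $L'$ the fixed field of $\overline{K^p[K,\Gamma]}$.
\end{proof}

\end{document}
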